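# Classifying strict opfibrations with morphisms that are lax in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We lift opfibration classifiers along monads on $(\infty,\omega)$-categories. To a monad $T$ we associate an $(\infty,\omega)$-category of algebras, morphisms and higher transformations whose coherence cells may be non-invertible in every dimension. When $T$ preserves opfibrations and their reindexing, we prove that the classifier $\Omega$ is such an algebra, and that the lax slice over it is equivalent to the $(\infty,\omega)$-category of $T$-strict opfibrations. The opfibrations need not be discrete. This solves a problem posed by Capucci and Myers, who treated discrete opfibrations in 2-categories.

Subject to a size condition, the theorem applies to every pullback-preserving monad on a presheaf $\infty$-topos. It gives Grothendieck constructions for monoidal and double $(\infty,\omega)$-categories, and for their fully lax variants.

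## 1 Introduction

Grothendieck constructions for structured categories follow a pattern: the fibration preserves the structure strictly, while the functor classifying it does so only laxly. Paré [Par11] found that the representables of a double category are lax functors into $\mathbb S\mathrm{pan}(\mathrm{Set})$, and Lambert [Lam21] proved that such functors classify discrete double fibrations. Monoidal fibrations [MV20] and double fibrations [CLPS22] behave in the same way.

Capucci and Myers [CM25] explained the discrete case. Let $u:\Omega_\bullet\to\Omega$ be a discrete opfibration classifier in a 2-category, and let $T$ be a 2-monad preserving small discrete opfibrations and their pullbacks. Then the map $T\Omega\to\Omega$ classifying $Tu$ is a lax algebra structure, and lax morphisms into $\Omega$ classify $T$-strict discrete opfibrations. They ask for the formulation and proof of a version for $\omega$-categories which is "lax all the way up".

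This is the question we answer: **does the classifier still lift when algebras, morphisms and fibres have non-invertible cells in all dimensions?** It does, and it does so homotopy coherently.

In dimension two, coherence conditions are equations, and they follow from uniqueness of lifts. In higher dimensions they are an infinite tower of data which the base does not determine. Already a strict opfibration over the terminal algebra is an arbitrary small lax algebra.

We define a *lax $T$-algebra* to be a map $a:TA\to A$ with 2-cells $1\Rightarrow a\circ i$ and $a\circ Ta\Rightarrow a\circ m$, directed 3-cells in place of the three usual axioms, and further directed cells in every dimension (Definition 2.5). Lax algebras and lax morphisms form an $\omega$-category $\mathrm{LaxAlg}(T)$. Here is the main result in its most concrete form.

**Theorem A.** *Let $C$ be a small $\infty$-category. Let $S$ be a monad on $C$-diagrams of large spaces which preserves pullbacks and maps with small fibres, and let $T$ be its levelwise extension to $C$-diagrams of large $\omega$-categories. Then*
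$$\Omega(c)=\mathrm{Fun}(c/C,\mathbf{Cat}_\omega)$$
*is a lax $T$-algebra, and pulling back the universal opfibration is an equivalence of $\omega$-categories*
$$\mathrm{LaxAlg}(T)/\!/\Omega\ \simeq\ \{T\text{-strict small opfibrations of lax algebras}\}.$$
*If the unit and multiplication of $S$ are cartesian, then $\Omega$ is an algebra in the ordinary homotopy coherent sense. The equivalence then also holds for ordinary algebras, and for the algebras of every theory in the sense of Definition 2.2.*

Here $/\!/$ denotes the lax slice. Theorem A is an instance of Theorem 6.4, which applies to any $\omega$-category with a classifier.

The proof also shows why lax morphisms are the ones that occur. Write $\boxtimes$ for the Gray product and $D_k$ for the $k$-globe. An $X$-shaped diagram in a lax slice is a functor on $X\boxtimes D_1$. A $k$-dimensional constraint on an $X$-shaped diagram of algebras and lax morphisms is a functor on $D_k\boxtimes X$. So both sides of the equivalence are assembled from functors on $D_k\boxtimes X\boxtimes D_1$. The cylinders end at $T^n\Omega$ on one side and at $\Omega$ on the other, and Proposition 4.7 removes this difference one cell at a time.

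### Outline

Section 2 defines lax algebras and Section 3 describes their strict morphisms. Section 4 concerns representable fibrations and contains the key comparison of cells. Section 5 constructs the classifier for diagrams of $\omega$-categories. Section 6 proves the lifting theorem, first for abstract fibrations and then for classifiers. Section 7 gives examples.

### Related work

We take from [CM25] the idea of inducing the algebra structure from $Tu$, and that of first proving an abstract theorem about a representable fibration. Koudenburg [Kou15] lifts Yoneda embeddings to algebras in augmented virtual double categories, which generalizes the two-dimensional theorem in a different direction.

For $\infty$-categories, Ramzi [Ram22] proves the monoidal Grothendieck construction, Blom [Blo24] classifies maps of Segal spaces by lax functors into spans, and Kern [Ker24] describes Segal objects as generalized monads in spans. Straightening without algebraic structure is due to Nuiten [Nui24] in finite dimensions, and to Loubaton [Lou24] and Gepner–Heine [GH26a, GH26b] for $\omega$-categories. We use it as an input. Describing higher lax morphisms as algebras in lax arrow categories follows Johnson-Freyd and Scheimbauer [JFS17].

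Capucci and Myers anticipated a link with oriented category theory [GH25]. It appears here through the use of the Gray product to build $\mathrm{LaxAlg}(T)$. Our monads act on $\omega$-categories, and we do not treat monads on general Gray-enriched categories.

### Notation and conventions

An *$\omega$-category* is an $(\infty,\omega)$-category, that is, a complete Segal presheaf of spaces on Joyal's category $\Theta$. These form a presentable, cartesian closed $\infty$-category $\omega\mathrm{Cat}$, with internal hom $\mathrm{Fun}$. Limits, colimits and uniqueness are always meant homotopy invariantly.

We write $\mathcal K(A,B)$ for hom $\omega$-categories, $\mathcal K_{\le1}$ for the underlying $\infty$-category, and $\mathcal K^\to=\mathrm{Fun}(D_1,\mathcal K)$. The globes generate $\omega\mathrm{Cat}$ under colimits. A sub-$\omega$-category is a monomorphism. It is *locally full* if it is fully faithful on homs, so that a functor lands in it as soon as its objects and 1-cells do.

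The $\omega$-categories of small and of large $\omega$-categories are $\mathbf{Cat}_\omega$ and $\mathbf{CAT}_\omega$. We enlarge the universe when needed.

## 2 Lax algebras in $\omega$-categories

### 2.1 The Gray product

We use four known facts.

**(G1)** There is a biclosed monoidal structure $\boxtimes$ on $\omega\mathrm{Cat}$, with unit the point, which agrees with the strict Gray product on Gray products of globes [Cam23b].

In particular there are projections $X\boxtimes Y\to X\times Y$. We denote the two internal homs by
$$\mathrm{Map}(Z,\mathcal K^X)\simeq\mathrm{Map}(Z\boxtimes X,\mathcal K)\simeq\mathrm{Map}(X,\{Z,\mathcal K\}).$$

**(G2)** A Gray product of globes is built in $\omega\mathrm{Cat}$ by attaching one cell $x\boxtimes y\boxtimes\cdots$ for each tuple of generating cells of the factors, and dimensions add [Cam23a, Theorems B and C].

Thus the pushout-product of $\partial D_k\to D_k$ and $\partial D_j\to D_j$ is a pushout of $\partial D_{k+j}\to D_{k+j}$. The projection $D_k\boxtimes D_j\to D_k$ takes the top cell to the iterated identity on the top cell of $D_k$.

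Put $\mathrm{Ar}\,\mathcal K=\mathcal K^{D_1}$, with ends $s,t:\mathrm{Ar}\,\mathcal K\to\mathcal K$, and let $e$ be the arrow of $D_1$. A **cylinder** is a functor $X\boxtimes D_1\to\mathcal K$. Its **component** at a cell $x$ is the image of $x\boxtimes e$. Each $k$-cell of $\mathrm{Ar}\,\mathcal K$ therefore has a *top component*, which is a $(k+1)$-cell of $\mathcal K$.

Our orientation is the following. A 1-cell from $F:B\to Y$ to $G:B'\to Y'$ is a triple $(f,g,\theta:gF\Rightarrow Gf)$. A 2-cell consists of $\alpha:f\Rightarrow f'$, $\beta:g\Rightarrow g'$ and a 3-cell between $G\alpha\cdot\theta$ and $\theta'\cdot\beta F$. The **lax slice** $\mathcal K/\!/\Omega$ is the fibre of $t$ over $\Omega$, regarded over $\mathcal K$ by $s$.

**(G3)** By the formula for the cylinder on a suspension [Lou24, §2.3],
$$(\mathrm{Ar}\,\mathcal K)(F,G)\simeq\mathcal K(Y,Y')\times_{\mathcal K(B,Y')}\mathrm{Ar}(\mathcal K(B,Y'))\times_{\mathcal K(B,Y')}\mathcal K(B,B').$$

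**(G4)** The projections $X\boxtimes D_1\to X\times D_1$ identify $\mathcal K^\to$ with a sub-$\omega$-category of $\mathrm{Ar}\,\mathcal K$. A cylinder lands in it exactly when its components at cells of positive dimension are invertible [Lou24, §3.1].

**Observation 2.1.** If a $j$-cell $y$ of $\{Z,\mathcal K\}$ is invertible, with $j>0$, then so is the cell $z\boxtimes y$ of $\mathcal K$ for every $k$-cell $z$ of $Z$. Indeed, $y$ factors through $D_{j-1}$, and $D_k\boxtimes D_{j-1}$ has dimension less than $k+j$.

### 2.2 Theories

A **monad** $(T,i,m)$ on $\mathcal K$ is an action of the monoidal category $\Delta_+$ of finite ordinals, with $n$ acting as $T^n$. A functor is **equivariant** if it is a map of $\Delta_+$-modules. The constructions $\mathcal K^X$ and $\mathrm{Fun}(X,\mathcal K)$ preserve products in $\mathcal K$ and receive a natural map from $\mathcal K$, so they inherit a monad.

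Give $\mathcal S=\mathrm{Fun}(\Delta_+^{\mathrm{op}},\omega\mathrm{Cat})$ the Day convolution of ordinal sum and cartesian product. For $A\in\mathcal K$, the object
$$\mathrm{End}(A)(n)=\mathcal K(T^nA,A)$$
is a monoid in $\mathcal S$, with $f\cdot g=f\circ T^ng$ for $f$ of arity $n$. It is the endomorphism algebra [Lur17, §4.7.1] of $A$ in the $\mathcal S$-module of enriched presheaves on $\mathcal K$, and it is natural for equivariant functors.

**Definition 2.2.** A **theory** is a monoid $W$ in $\mathcal S$. A **$W$-algebra** is an object $A$ with a monoid map $W\to\mathrm{End}(A)$. The $\omega$-category of $W$-algebras and **lax morphisms** is defined by
$$\mathrm{Map}(X,\mathrm{Alg}_W\mathcal K)=\{W\text{-algebras in }\mathcal K^X\}.$$

The right side takes colimits in $X$ to limits, so it is representable. The terminal theory is the presheaf represented by the monoid $1\in\Delta_+$. Its algebras are therefore the ordinary homotopy coherent $T$-algebras. For an operation of arity one, a 1-cell $f:(A,a)\to(B,b)$ carries a *laxator* $b\circ Tf\Rightarrow f\circ a$.

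Let $F_n(Y)$ be the theory freely generated by an $\omega$-category $Y$ in arity $n$. For $k\ge1$, **attaching a $k$-cell of arity $n$** means taking a pushout along $F_n(\partial D_{k-1})\to F_n(D_{k-1})$. Here $k$ is the dimension of the resulting cell in $\mathcal K$. The theories $F_n(D_{k-1})$ jointly detect equivalences, so they generate all theories under colimits.

**Lemma 2.3.**

1. *$\mathrm{Alg}_W\mathcal K$ preserves limits in $\mathcal K$, and takes colimits in $W$ to limits over $\mathcal K$.*
2. *$\mathrm{Alg}_W(\mathrm{Ar}\,\mathcal K)\simeq\mathrm{Ar}(\mathrm{Alg}_W\mathcal K)$, compatibly with $s$ and $t$.*
3. *If $W'$ is obtained from $W$ by attaching a $k$-cell, then naturally in $\mathcal K$*
$$\mathrm{Alg}_{W'}\mathcal K\simeq\mathrm{Alg}_W\mathcal K\times_{\{\partial D_k,\mathcal K\}}\{D_k,\mathcal K\}.$$
*For $W=F_n(D_{k-1})$ we have $\mathrm{Alg}_W\mathcal K\simeq\mathcal K\times_{\mathcal K\times\mathcal K}\{D_k,\mathcal K\}$, formed along $(T^n,1)$.*

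*Proof.* (1) holds because $\mathcal K^X$ and $\mathrm{End}$ preserve limits in $\mathcal K$, and $\mathrm{Map}(-,\mathrm{End}(A))$ takes colimits to limits. For (2), associativity gives an equivariant equivalence $(\mathcal K^{D_1})^X\simeq\mathcal K^{X\boxtimes D_1}$. For (3), a functor $Y\to\mathcal K^X(T^nA,A)$ is a functor $\Sigma Y\boxtimes X\to\mathcal K$ with prescribed ends, and the suspension $\Sigma$ takes $\partial D_{k-1}\to D_{k-1}$ to $\partial D_k\to D_k$. ∎

**Definition 2.4.** Let $W_0=F_1(D_0)$, with generator $a$. For $k\ge2$, a $k$-cell of arity $n$ attached to a theory under $W_0$ is **lax** if its 1-dimensional source is
$$a^n=a\circ Ta\circ\dots\circ T^{n-1}a.$$
The **lax theories** form the smallest class of theories under $W_0$ which contains $W_0$ and is closed under attaching lax cells and under colimits taken under $W_0$.

The directions of the cells of dimension at least three are unconstrained. Our results hold for every choice of them. We now make one choice explicit.

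### 2.3 Lax in every dimension

The following is a directed form of the Boardman–Vogt resolution of a monoid with a whisker attached at its unit [BV73, BM06].

Let $w=w_1\cdots w_r$ be a nonempty word in two letters $\mathsf T$ and $\mathsf J$. Its *arity* $n(w)$ is the number of letters $\mathsf T$. Assign a coordinate $t_j$ to the gap between $w_j$ and $w_{j+1}$, and a coordinate $s_j$ to each letter $w_j=\mathsf J$. Order the coordinates from left to right, and let $d(w)$ be their number.

**Definition 2.5.** A **lax $T$-algebra** is an object $A$ with cubes
$$a_w:D_1^{\boxtimes d(w)}\longrightarrow\mathcal K(T^{n(w)}A,A),$$
chosen by induction on $d(w)$, whose faces are prescribed as follows.

- **(W1)** At $t_j=0$, take the product $a_{w_1\cdots w_j}\cdot a_{w_{j+1}\cdots w_r}$.
- **(W2)** At $t_j=1$, merge $w_j$ and $w_{j+1}$. The pair $\mathsf{TT}$ becomes $\mathsf T$, and we precompose with $m$ in that position. The pairs $\mathsf{TJ}$ and $\mathsf{JT}$ become $\mathsf T$, forgetting the coordinate of $\mathsf J$. The pair $\mathsf{JJ}$ becomes $\mathsf J$, with coordinate $\max(s_j,s_{j+1})$.
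- **(W3)** At $s_j=1$, replace $\mathsf J$ by $\mathsf T$ and precompose with $i$ in that position.
- **(W4)** At $s_j=0$, delete the letter. If it is interior, the new gap has coordinate $\min(t_{j-1},t_j)$. If it is at an end, forget the adjacent gap. The empty word gives $1_A$.

Thus $a=a_{\mathsf T}$ is the structure map, $a_{\mathsf J}:1\Rightarrow a\circ i$ is the unitor, and $a_{\mathsf{TT}}:a\circ Ta\Rightarrow a\circ m$ is the multiplicator. The words $\mathsf{JT}$, $\mathsf{TJ}$ and $\mathsf{TTT}$ give 3-cells comparing the two sides of the two unit axioms and of the associativity axiom.

If $\mathcal K$ is a 2-category, these 3-cells are equations and the higher cubes carry no information. We then recover the classical lax algebras [Lac02]. Applying this to $\mathcal K^{D_1}$ and $\mathcal K^{D_2}$ recovers their lax morphisms and 2-cells.

**Proposition 2.6.** *Rules (W1)–(W4) are consistent, and lax $T$-algebras are the algebras of a lax theory $\mathbb L$.*

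*Proof.* Let $\square$ be the cube category with both connections [GM03]. Its maps are determined by their values on vertices. We first build a monoid in presheaves of sets on $\Delta_+\times\square$, by freely attaching the cubes $a_w$ in order of dimension.

Each prescribed face involves only earlier cubes, so we must check that two rules agree on their common face. Rules concerning separate parts of a word commute. Rule (W1) commutes with (W1)–(W3) by associativity and naturality of the product. The remaining overlaps are these:

| Rules | Reason for agreement |
|---|---|
| (W2), (W2) | associativity of $m$ and of $\max$ |
| (W2), (W3) | the unit laws for $m$, and $\max(1,s)=1$ |
| (W2), (W4) | $\min(t,1)=t$ and $\max(0,s)=s$ |
| (W1), (W4) | $\min(t,0)=0$, and the unit law for the product |
| (W4), (W4) | associativity of $\min$ |

These attachments are homotopy pushouts. Indeed, $\Delta_+\times\square$ is an Eilenberg–Zilber category, and the Day pushout-product of two boundary inclusions is a boundary inclusion. For $\square$ see [DKLS24, §1]; for $\Delta_+$ this is the formula for the boundary of a join of simplices. Hence the injective model structure on simplicial presheaves is monoidal, with all objects cofibrant. By [Lur17, Theorem 4.1.8.4], its monoids present the monoids in presheaves of spaces. Our attachments are pushouts along cofibrations between cofibrant monoids.

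By (G1), $[1]^d\mapsto D_1^{\boxtimes d}$ is a monoidal functor $\square\to\omega\mathrm{Cat}$. Together with the projections $X\boxtimes Y\to X\times Y$, it makes the cubical nerve a lax monoidal right adjoint from $\mathcal S$ to presheaves on $\Delta_+\times\square$. The induced functor on monoids has a left adjoint. Let $\mathbb L$ be its value on the monoid just built.

Then $\mathbb L$ is obtained from $W_0$ by attaching Gray cubes along their boundaries. By (G2), each such attachment is the attachment of a single cell. Its 1-dimensional source is the vertex $(0,\dots,0)$ of $a_w$, which is $a^{n(w)}$ by (W1) and (W4). ∎

We put $\mathrm{LaxAlg}(T)=\mathrm{Alg}_{\mathbb L}\mathcal K$.

## 3 Strict morphisms of $T$-algebras

**Definition 3.1.** A **strict morphism** of $W$-algebras is a $W$-algebra in $\mathcal K^\to$.

Since we work homotopy invariantly, strict and pseudo morphisms are not distinguished.

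**Lemma 3.2.** *For an $\infty$-category $C$, the functors*
$$\{Z,\mathrm{Fun}(C,\mathcal K)\}\to\mathrm{Fun}(C,\{Z,\mathcal K\}),\qquad \mathrm{Alg}_W\mathrm{Fun}(C,\mathcal K)\to\mathrm{Fun}(C,\mathrm{Alg}_W\mathcal K)$$
*induced by $Z\boxtimes(X\times C)\to(Z\boxtimes X)\times C$ are fully faithful.*

*Proof.* Fully faithful functors are closed under limits. By Lemma 2.3 it suffices to treat the first functor, and we may take $Z$ a globe and $C=D_1$. By (G4), both sides are then sub-$\omega$-categories of $\{Z,\mathrm{Ar}\,\mathcal K\}\simeq\mathrm{Ar}\{Z,\mathcal K\}$.

Let $X$ be a globe, and let $H:Z\boxtimes X\boxtimes D_1\to\mathcal K$ be a functor $X\to\{Z,\mathcal K\}^\to$ whose objects lie in $\{Z,\mathcal K^\to\}$. The cell $H(z\boxtimes x\boxtimes e)$ is invertible if $\dim x>0$, by Observation 2.1. It is invertible by assumption if $\dim x=0<\dim z$. By (G4) and induction over the generating cells of $Z\boxtimes X$, the cylinder $H$ lands in $\mathcal K^\to$. ∎

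**Proposition 3.3.** *Let $\mathcal F\subseteq\mathcal K^\to$ be locally full and stable under the action of $\Delta_+$. Then $\mathrm{Alg}_W\mathcal F$ is a locally full sub-$\omega$-category of $(\mathrm{Alg}_W\mathcal K)^\to$. Its objects are the strict morphisms $p$ whose carrier and whose operations $T^np\to p$ lie in $\mathcal F$. Its 1-cells are the commutative squares of lax morphisms whose underlying square lies in $\mathcal F$.*

*Proof.* The functor $\mathrm{Alg}_W$ preserves monomorphisms. For a globe $X$, a functor $X\to\mathrm{Alg}_W(\mathcal K^\to)$ lands in $\mathrm{Alg}_W\mathcal F$ exactly when its carrier, and the functors $D_k\boxtimes X\to\mathcal K^\to$ given by the cells of $W$, land in $\mathcal F$. This can be tested on objects and generating 1-cells. Those of $D_k\boxtimes X$ are sent to operations, or to images under some $T^n$ of objects and 1-cells of the carrier. Lemma 3.2 concludes the proof. ∎

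## 4 Fibrations of $\omega$-categories

### 4.1 Recollections

**Definition 4.1** ([Nui24, GH26a]). A functor $p:E\to B$ is an **opfibration** if:

1. every 1-cell $px\to b$ has a cocartesian lift, the universal property being required of hom $\omega$-categories;
2. every $E(x,y)\to B(px,py)$ is a fibration;
3. whiskering with 1-cells of $E$ preserves the marked cells of these fibrations.

Its **marked cells** are the cocartesian 1-cells and the marked cells of its homs. **Fibrations** are defined dually, with cartesian lifts and with opfibrations on homs. This unwinds to a lifting condition and a whiskering condition in each dimension. A **map of opfibrations** is a commutative square preserving marked cells.

Pasting of pullbacks gives the usual properties in each dimension. Marked lifts are unique and satisfy cancellation. A marked cell over an invertible cell is invertible. Base change preserves opfibrations, and preserves and reflects marked cells. A composite $rq$ of opfibrations is an opfibration, whose marked cells are the $q$-marked cells with $r$-marked image.

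We use three further results.

**(F1)** The functor $t:\mathrm{Ar}\,\mathcal K\to\mathcal K$ is an opfibration. A cell is marked when its top component and its image under $s$ are invertible. The functor $\mathcal K/\!/\Omega\to\mathcal K$ is a fibration, whose marked cells are those with invertible top component [GH26a, §4.1].

**(F2)** For a fibration $\mathcal E\to\mathcal K$, call a cylinder in $\mathcal E$ **marked** if all its components are. Marked cylinders form a sub-$\omega$-category $\mathrm{Ar}^\natural\mathcal E\subseteq\mathrm{Ar}\,\mathcal E$, and
$$\mathrm{Ar}^\natural\mathcal E\longrightarrow\mathrm{Ar}\,\mathcal K\times_{t,\mathcal K}\mathcal E$$
is an equivalence ([GH26a]; [Lou24, §3.2]).

**(F3)** Naturally in $X$ and $[n]$, functors $X\boxtimes[n]\to\mathbf{CAT}_\omega$ correspond to chains of $n$ functors over $X$ between opfibrations. Those factoring through $X\times[n]$ correspond to chains of maps of opfibrations. The value at $x$ is the fibre, and a 1-cell $f$ acts by cocartesian transport $f_!$. Passage to the total $\omega$-category preserves colimits, takes limits to limits over $X$, and takes the constant functor at $Y$ to $X\times Y$ ([Lou24, §§3.2 and 4.1]; see also [GH26b]).

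In particular, equivalences and pullbacks of opfibrations over a fixed base are detected on fibres.

### 4.2 Representable fibrations

**Definition 4.2.** A functor $P:\mathcal E\to\mathcal K$ is **represented** by an object $U$ over $\Omega$ if there is an equivalence $\mathcal K/\!/\Omega\simeq\mathcal E$ over $\mathcal K$ taking $1_\Omega$ to $U$.

Such a $P$ is a fibration by (F1). We fix one for the rest of the section. Let $\mathcal E^\natural(Z,U)$ be the $\infty$-category of 1-cells $Z\to U$ and marked 2-cells. The next lemma corresponds to the marked-lax terminality used in [CM25].

**Lemma 4.3.** *The $\infty$-category $\mathcal E^\natural(Z,U)$ has initial objects, and they are exactly the cartesian 1-cells.*

*Proof.* Take $\mathcal E=\mathcal K/\!/\Omega$ and $Z=(F:B\to\Omega)$. By (G3), $\mathcal E(Z,U)$ is the fibre of $s:\mathrm{Ar}(\mathcal K(B,\Omega))\to\mathcal K(B,\Omega)$ over $F$. By (F1) and (G4), $\mathcal E^\natural(Z,U)$ is the ordinary coslice of $\mathcal K(B,\Omega)_{\le1}$ under $F$. The cartesian 1-cells are the equivalences out of $F$. ∎

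**Construction 4.4.** Put $\mathcal Q=\mathrm{Ar}\,\mathcal K\times_{t,\mathcal K}\mathcal E$. By (F2), $\mathcal Q\simeq\mathrm{Ar}^\natural\mathcal E$, so the two ends of a marked cylinder give functors
$$\mathcal E\xleftarrow{\ \tau\ }\mathcal Q\xrightarrow{\ \rho\ }\mathcal E.$$
The target $\rho$ is the projection. It is a base change of $t$, hence an opfibration, and its fibre $\mathcal Q_U$ is $\mathcal K/\!/\Omega$. The source $\tau$ is reindexing.

**Lemma 4.5.** *The functor $\tau:\mathcal Q_U\to\mathcal E$ is an equivalence. If $P$ is equivariant and the monad on $\mathcal E$ preserves marked cells, then $\tau$ is equivariant.*

*Proof.* Take $\mathcal E=\mathcal K/\!/\Omega$, and let $H:X\boxtimes D_1\to\mathcal K$ be a functor $X\to\mathcal K/\!/\Omega$. Precomposing with $\max:D_1\boxtimes D_1\to D_1$ gives a cylinder in $\mathcal E$ which lies over $H$ and goes from $H$ to the constant $1_\Omega$. It is marked, since each $x\boxtimes e\boxtimes e$ is sent to an identity. So $\tau$ is the identity on $\mathcal Q_U$.

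For the second claim it suffices that $\mathrm{Ar}^\natural\mathcal E$ be stable under the action of $\Delta_+$. Act on a marked cylinder over $X$ by a functor $X\to\Delta_+$. The new component at an object is the image of the old one under some $T^n$. At a higher cell it is such an image whiskered by a 1-cell. Both are marked. ∎

**Definition 4.6.** A cell of $\mathcal E$ is **special** if it is a cartesian 1-cell $\sigma:Z\to U$, a marked 2-cell whose source is such a $\sigma$, or an iterated identity on one of these.

**Proposition 4.7.** *Let $c:D_k\to\mathcal E$ be special, and let $b:\partial D_k\to\mathcal Q$ lift its boundary along $\rho$. Then $\tau$ induces an equivalence from the space of lifts of $c$ extending $b$ to the space of all extensions of $\tau b$ to $D_k$.*

*Proof.* Regard cells of $\mathcal Q$ as marked cylinders. An object $x$ gives a cartesian 1-cell $\varphi_x:\tau x\to\rho x$. A 1-cell $h:x\to y$ gives a marked 2-cell
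$$\theta_h:\rho h\circ\varphi_x\Rightarrow\varphi_y\circ\tau h.$$
Let $x,y$ be the objects of $b$, so that $\rho y=U$. Let $\sigma$ be the 1-dimensional source of $c$. Subscripts on homs will denote fibres of $\rho$.

*Step 1: the functor $\tau:\mathcal Q(x,y)_\sigma\to\mathcal E(\tau x,\tau y)$ is an equivalence.* Let $\ell:x\to x'$ be a $\rho$-cocartesian lift of $\sigma$. By (F1), $P\theta_\ell$ and $P\tau\ell$ are invertible. Since $\theta_\ell$ is marked, it is invertible, so $\varphi_{x'}\circ\tau\ell\simeq\sigma\circ\varphi_x$ is cartesian. By cancellation $\tau\ell$ is cartesian. It lies over an equivalence, so it is an equivalence.

Precomposition with $\ell$ is an equivalence $\mathcal Q_U(x',y)\to\mathcal Q(x,y)_\sigma$. The claim now follows from Lemma 4.5. This settles the case $k=1$.

*Step 2.* For $k\ge2$, the cell $c$ is a marked 2-cell $\lambda:\sigma\Rightarrow g$, possibly an identity, or an iterated identity on $\lambda$. Let $h$ and $h'$ be the 1-cells of $b$, lying over $\sigma$ and $g$. A lift of $c$ is a $(k-2)$-cell with given boundary in $\mathcal Q(x,y)(h,h')_\lambda$. So it suffices to show that
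$$\tau:\mathcal Q(x,y)(h,h')_\lambda\longrightarrow\mathcal E(\tau x,\tau y)(\tau h,\tau h')\tag{4.1}$$
is an equivalence.

Let $\kappa:h''\Rightarrow h'$ be a $\rho$-marked lift of $\lambda$. Its marked cylinder contains a marked 3-cell between
$$(\varphi_y\circ\tau\kappa)\cdot\theta_{h''}\qquad\text{and}\qquad\theta_{h'}\cdot(\lambda\circ\varphi_x).$$
By (F1), this 3-cell lies over an invertible one, so it is invertible. Also by (F1), $P\tau\kappa$ is invertible. The 2-cells $\theta_{h''}$, $\theta_{h'}$ and $\lambda\circ\varphi_x$ are marked, so $\varphi_y\circ\tau\kappa$ is marked by cancellation. It lies over an invertible cell and is therefore invertible. Since $\varphi_y$ is cartesian and $P\tau\kappa$ is invertible, $\tau\kappa$ is invertible.

Composition with $\kappa$ identifies the source of (4.1) with $\mathcal Q(x,y)_\sigma(h,h'')$. Composition with $\tau\kappa$ identifies its target with $\mathcal E(\tau x,\tau y)(\tau h,\tau h'')$. So (4.1) is an equivalence by Step 1. ∎

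## 5 Plumbuses and classifiers

We borrow the term *plumbus* from [CM25], keeping only the part of the notion that our proofs use.

**Definition 5.1.** A **plumbus** is an $\omega$-category $\mathcal K$ with a locally full $\mathcal F\subseteq\mathcal K^\to$ such that the codomain functor $\mathcal F\to\mathcal K$ is a fibration. The objects of $\mathcal F$ are called **small opfibrations**. A **classifier** is an object $u:\Omega_\bullet\to\Omega$ representing this fibration.

**Construction 5.2.** Let $\mathcal F_*\subseteq\mathbf{CAT}_\omega^\to$ be locally full on the opfibrations with small fibres and the maps of opfibrations. For a small $\infty$-category $C$, put
$$\mathcal K_C=\mathrm{Fun}(C,\mathbf{CAT}_\omega),\qquad\mathcal F_C=\mathrm{Fun}(C,\mathcal F_*).$$
Then $\mathcal F_C$ is locally full in $\mathcal K_C^\to$.

**Theorem 5.3.** *The pair $(\mathcal K_C,\mathcal F_C)$ is a plumbus. It has a classifier with $\Omega(c)=\mathrm{Fun}(c/C,\mathbf{Cat}_\omega)$.*

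The formula is that of Mesiti [Mes24] in the discrete two-dimensional case. When $C$ is a point, the statement over each fixed base is straightening; see also the comparison functor of [GH26a]. We need the base to vary along cells of all dimensions. For this we use a higher form of the classical description of fibrations over a fibration (cf. [Her99]).

**Lemma 5.4.** *Let $r:B\to X$ and $rq:E\to X$ be opfibrations, and let $q$ be a map of opfibrations over $X$. Then $q$ is an opfibration if and only if:*

$(*)$ *each $q_x:E_x\to B_x$ is an opfibration, and each $f_!:E_x\to E_y$ takes $q_x$-marked cells to $q_y$-marked cells.*

*Proof.* An $rq$-cocartesian 1-cell $\ell_v:v\to f_!v$ is $q$-cocartesian, by pasting of pullbacks.

Suppose that $q$ is an opfibration. Then so is its base change $q_x$. Let $c$ be a marked cell of $E_x$, with 0-dimensional source $v$ and target $v'$. Then $f_!c\circ\ell_v\simeq\ell_{v'}\circ c$ is $q$-marked. If $c$ is a 1-cell, cancellation shows that $f_!c$ is marked. In higher dimensions, precomposition with $\ell_v$ is a base change of fibrations on homs, so it reflects marked cells.

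For the converse, call a pair $(q,r)$ satisfying $(*)$ a *tower*, and define *dual towers* using fibrations. A *morphism* of towers is a commutative ladder preserving the marked cells of $r$, of $rq$, and of every $q_x$.

For $v$ over $x$ and $v'$ over $y$, consider
$$E(v,v')\to B(qv,qv')\to X(x,y).\tag{5.1}$$
Composition with $\ell_v$ identifies its fibre over $f$ with the fibration $E_y(f_!v,v')\to B_y(f_!qv,qv')$. Transport along $f\Rightarrow g$ becomes precomposition with the induced 1-cell $f_!v\to g_!v$ of $E_y$. Hence (5.1) is a dual tower, and a morphism of towers induces morphisms of these dual towers.

Whiskering also induces such morphisms. On fibres, precomposition becomes precomposition in $E_y$. Postcomposition with a 1-cell over $g$ becomes $g_!$ followed by postcomposition in a fibre.

We now prove two statements by induction on $k$, for all towers and dual towers at once: $q$ has marked lifts of $k$-cells, and morphisms preserve $q$-marked $k$-cells.

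Let $k=1$, and let $c:v\to v'$ be $q_x$-cocartesian. For $v''$ over $y$, the square testing $c$ against $v''$ is a square of fibrations over $X(x,y)$. Its fibre over $f$ tests $f_!c$ against $v''$ in $E_y$, and is a pullback by $(*)$. So $c$ is $q$-cocartesian. Every 1-cell of $B$ is an $r$-cocartesian 1-cell followed by one in a fibre. Thus $q$-cocartesian lifts exist, and they are the composites of an $rq$-cocartesian 1-cell with a fibrewise cocartesian one. Morphisms of towers preserve these.

For $k>1$, apply the inductive hypothesis to (5.1). Finally, whiskering preserves marked cells because it is a morphism of dual towers. ∎

*Proof of Theorem 5.3.* First let $C$ be a point. By (F3), a functor $X\to\mathbf{CAT}_\omega/\!/\mathbf{Cat}_\omega$ is an opfibration $B\to X$ with a functor $B\to X\times\mathbf{Cat}_\omega$ over $X$. By (F3) again, the latter is an opfibration $q:E\to B$ with small fibres.

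On the other hand, a functor $X\to\mathbf{CAT}_\omega^\to$ is a map $q:E\to B$ of opfibrations over $X$. By Lemma 5.4, it lands in $\mathcal F_*$ exactly when $q$ is an opfibration with small fibres. Since opfibrations compose, the two kinds of data agree, naturally in $X$. Hence $\mathcal F_*\simeq\mathbf{CAT}_\omega/\!/\mathbf{Cat}_\omega$.

For general $C$, a functor $X\to\mathcal K_C$ is an opfibration over $X\times C$. Composing with the projection to $X$ is natural in $X$, so it defines a functor of $\omega$-categories $L:\mathcal K_C\to\mathbf{CAT}_\omega$. The preceding argument, applied to $X\times C$, gives
$$\mathcal F_C\simeq\mathcal K_C\times_{L,\mathbf{CAT}_\omega}\mathbf{CAT}_\omega/\!/\mathbf{Cat}_\omega.$$

By (F3), $L_{\le1}$ preserves colimits, so it has a right adjoint. Let $\Omega$ be the value of this adjoint at $\mathbf{Cat}_\omega$. Applying $L$ and composing with the counit gives a functor $\mathcal K_C/\!/\Omega\to\mathcal F_C$, which is a map of fibrations by (F1). On the fibre over $B$ it is
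$$\mathcal K_C(B,\Omega)\to\mathrm{Fun}(LB,\mathbf{Cat}_\omega).$$
This is an equivalence provided that the canonical map $Y\times LB\to L(Y\times B)$ is one for each globe $Y$.

By (F3), $L(Y\times B)\simeq Y\times LB$. The canonical map thus becomes an endomorphism of $Y\times LB$, natural in $Y$, which is the identity when $Y$ is a point. Naturality along $Y\to D_0$ shows that its second component is the projection.

We show by induction on $k$ that its first component $D_k\times LB\to D_k$ is the projection too. Since $D_k$ has only sets of cells, this can be checked on cells. It holds on $\partial D_k\times LB$ by naturality. It then holds on $D_k\times\{z\}$ for each object $z$, because the top cell of $D_k$ is determined by its boundary. Every cell of $D_k\times LB$ is a composite of cells of these two kinds.

Finally, $L$ takes the representable $y_c=C(c,-)$ to $c/C$, which gives the formula for $\Omega(c)$. ∎

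A $k$-cell of $\mathcal F_C$ from $p':E'\to B'$ to $p:E\to B$ has a *value* at each object of each $E'(c)$. This value is a $(k-1)$-cell of $E(c)$.

**Lemma 5.5.** *The marked 1-cells of $\mathcal F_C$ are the pullback squares. A cell of dimension at least two is marked exactly when all its values are $p$-marked.*

*Proof.* Base change preserves and reflects marked cells, so pullback squares are cartesian lifts in $\mathcal F_C$. Uniqueness of lifts gives the first claim.

All cells of $y_c$ are invertible. So every square out of the identity of $y_c$ is in $\mathcal F_C$, and $\mathcal F_C(1_{y_c},p)\to\mathcal K_C(y_c,B)$ is $p(c)$. Whiskering therefore shows that a marked cell has marked values.

Conversely, factor a cell with marked values into a marked cell and a cell lying over an identity. By cancellation, the values of the second factor are marked, hence invertible. So that factor is invertible. ∎

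## 6 Lifting theorem

### 6.1 Algebra structures on representing objects

**Definition 6.1.** Let $P:\mathcal E\to\mathcal K$ be an equivariant fibration. The monad $T$ on $\mathcal E$ is **marked** if it preserves marked cells. It is **fully marked** if, in addition, $i$ and $m$ have cartesian components.

**Theorem 6.2.** *Let $P:\mathcal E\to\mathcal K$ be equivariant and represented by $U$. Suppose either that $T$ is marked and $W$ is a lax theory, or that $T$ is fully marked and $W$ is any theory. Then $U$ has a canonical $W$-algebra structure $\mathbf U$, and*
$$\mathrm{Alg}_W\mathcal E\to\mathrm{Alg}_W\mathcal K$$
*is a fibration represented by $\mathbf U$.*

*Proof.* *The structure.* Marked 2-cells are preserved by $T$ and by whiskering. So the $\infty$-categories $\mathcal E^\natural(T^nU,U)$ form a submonoid $\mathrm{End}^\natural(U)$ of $\mathrm{End}(U)$. Let $\sigma:TU\to U$ be the cartesian 1-cell given by Lemma 4.3.

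For a lax theory $W$, we claim that the space of maps $W\to\mathrm{End}^\natural(U)$ taking $a$ to $\sigma$ is contractible. This holds for $W_0$ and is preserved by colimits under $W_0$. Extending over a lax cell means filling a map $\partial D_{k-1}\to\mathcal E^\natural(T^nU,U)$ whose source object is $\sigma\circ T\sigma\circ\dots\circ T^{n-1}\sigma$. This 1-cell is cartesian, hence initial by Lemma 4.3. The space of fillers is therefore contractible. This proves the claim and defines $\mathbf U$.

If $T$ is fully marked, the cartesian 1-cells $T^nU\to U$ are also stable under the action of $\Delta_+$. They form a submonoid which is contractible in each arity, so it is the terminal theory. This defines $\mathbf U$ for every $W$.

In both cases $\mathbf U$ is compatible with restriction along maps of theories. Put $\boldsymbol\Omega=P\mathbf U$.

*The comparison functor.* By Lemma 2.3, the fibre of $\mathrm{Alg}_W(\rho)$ over $\mathbf U$ is $(\mathrm{Alg}_W\mathcal K)/\!/\boldsymbol\Omega$. By Lemma 4.5, $\tau$ induces a functor
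$$\tau_W:(\mathrm{Alg}_W\mathcal K)/\!/\boldsymbol\Omega\simeq(\mathrm{Alg}_W\mathcal Q)_{\mathbf U}\longrightarrow\mathrm{Alg}_W\mathcal E$$
over $\mathrm{Alg}_W\mathcal K$. It takes the identity to $\mathbf U$, because constant cylinders are marked.

Call $W$ *good* if $\tau_W$ is an equivalence. The initial theory is good by Lemma 4.5. Colimits of good theories are good by Lemma 2.3(1).

*Attaching a cell.* Let $W$ be good. Let $W'$ be obtained from it by attaching a $k$-cell which the structure $\mathbf U'$ sends to a special cell $c$. Consider the square
$$\begin{array}{ccc}(\mathrm{Alg}_{W'}\mathcal Q)_{\mathbf U'}&\xrightarrow{\ \tau_{W'}\ }&\mathrm{Alg}_{W'}\mathcal E\\ \downarrow&&\downarrow\\ (\mathrm{Alg}_W\mathcal Q)_{\mathbf U}&\xrightarrow{\ \tau_W\ }&\mathrm{Alg}_W\mathcal E.\end{array}$$

Take a lifting problem for $\partial D_j\to D_j$ against the left side. By Lemma 2.3(3), a solution extends a given functor
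$$\partial D_k\boxtimes D_j\ \cup\ D_k\boxtimes\partial D_j\longrightarrow\mathcal Q$$
to $D_k\boxtimes D_j$, over the composite $D_k\boxtimes D_j\to D_k\xrightarrow{c}\mathcal E$. By (G2), this is a lift, with prescribed boundary, of the $j$-fold identity on $c$. That cell is special.

A solution of the induced problem against the right side is a filler of the image of this boundary under $\tau$. By Proposition 4.7, the two spaces of solutions are equivalent.

Since $\tau_W$ is an equivalence, it follows by induction on $j$ that $\tau_{W'}$ is an equivalence on maps out of $\partial D_j$ and then on maps out of $D_j$. So $W'$ is good.

*Conclusion.* The generator $a$ is sent to $\sigma$, which is special. Every lax cell is sent to a cell of $\mathrm{End}^\natural(U)$ with cartesian source, which is special too. Hence all lax theories are good.

If $T$ is fully marked, every cell of every theory is sent to a cartesian 1-cell or an iterated identity on one. So the free theories $F_n(D_{k-1})$ are good, and they generate all theories under colimits. ∎

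### 6.2 Opfibrantly cartesian monads

**Definition 6.3.** A monad $T$ on a plumbus $(\mathcal K,\mathcal F)$ is **opfibrantly cartesian** if the induced monad on $\mathcal K^\to$ restricts to a marked monad on $\mathcal F$. It is **fully** opfibrantly cartesian if that monad is fully marked.

We call the objects of $\mathrm{Alg}_W\mathcal F$ the **$T$-strict small opfibrations**. Proposition 3.3 describes them and the cells between them. For lax algebras, they are the strict morphisms $p$ which are small opfibrations in $\mathcal K$ and whose structure square $Tp\to p$ lies in $\mathcal F$.

**Theorem 6.4.** *Let $T$ be an opfibrantly cartesian monad on a plumbus $(\mathcal K,\mathcal F)$ with classifier $u:\Omega_\bullet\to\Omega$, and let $W$ be a lax theory. Then $(\mathrm{Alg}_W\mathcal K,\mathrm{Alg}_W\mathcal F)$ is a plumbus, and $u$ lifts to a classifier for it:*
$$(\mathrm{Alg}_W\mathcal K)/\!/\boldsymbol\Omega\ \simeq\ \mathrm{Alg}_W\mathcal F.$$
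*The structure map $T\Omega\to\Omega$ classifies $Tu$, and the constraints of $\boldsymbol\Omega$ are invertible above dimension two.*

*If $T$ is fully opfibrantly cartesian, then $\boldsymbol\Omega$ is an ordinary $T$-algebra and the equivalence holds for every theory $W$.*

*Proof.* Apply Theorem 6.2 to $\mathcal F\to\mathcal K$, and use Proposition 3.3. The description of $\boldsymbol\Omega$ follows from the construction of $\mathbf U$. ∎

The conclusion is again a plumbus with a classifier, so the theorem can be iterated.

**Remark 6.5.** For discrete opfibrations in a 2-category, all 2-cells of $\mathcal F$ are marked. Definition 6.3 then reduces to conditions A′, B′ and, in the full case, D′ of [CM25]. With all 1-cells taken to be tight, Theorem 6.4 recovers their lifting theorem up to biequivalence.

We now verify the hypothesis for the monads of Theorem A. Let $\mathcal X$ be the $\infty$-category of $C$-diagrams of large spaces. Then $\mathcal K_C$ consists of the complete Segal objects of $\mathrm{Fun}(\Theta^{\mathrm{op}},\mathcal X)$.

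A functor $Y\to\mathcal K_C(A,B)$ is a natural transformation between the restrictions of $A$ and $B$ to $(\Theta/Y)^{\mathrm{op}}$. This description is functorial in functors $\mathcal X\to\mathcal X$ and their natural transformations. The Segal and completeness conditions involve only iterated pullbacks. So a pullback-preserving monad $S$ on $\mathcal X$ induces a monad $T$ on the $\omega$-category $\mathcal K_C$, with $(TA)(\theta)=S(A(\theta))$. This is its **levelwise extension**.

**Proposition 6.6.** *If $S$ preserves pullbacks and maps with small fibres, then $T$ is opfibrantly cartesian. If the unit and multiplication of $S$ are cartesian, then $T$ is fully opfibrantly cartesian.*

*Proof.* Write $E_k=E(D_k)\in\mathcal X$. A map $p:E\to B$ lies in $\mathcal F_C$ exactly when each $E_k\to B_k$ has small fibres and there are subobjects $M_k\subseteq E_k$, for $k\ge1$, with the properties below. We state them for odd $k$. For even $k$, exchange the $(k-1)$-dimensional source $d^-$ and target $d^+$.

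1. The map $M_k\to E_{k-1}\times_{B_{k-1}}B_k$, formed using $d^-$, is an equivalence.
2. For $j\ge k$, the square
$$\begin{array}{ccc}M_k\times_{d^+,d^-}E_j&\to&M_k\times_{d^-,d^-}E_j\\ \downarrow&&\downarrow\\ B_k\times_{d^+,d^-}B_j&\to&B_k\times_{d^-,d^-}B_j\end{array}$$
is a pullback. The horizontal maps are $(\varphi,z)\mapsto(\varphi,z\circ_{k-1}\varphi)$.
3. For $l<j<k$, the whiskering maps $M_k\times_{E_l}E_j\to E_k$ and $E_j\times_{E_l}M_k\to E_k$ factor through $M_k$.

Indeed, (2) says that the members of $M_k$ have the required universal property, (1) says that they supply all lifts, and (3) is the whiskering condition. By uniqueness of lifts, $M_k$ consists of all marked $k$-cells.

The functor $S$ preserves pullbacks, hence monomorphisms, hence these three conditions. So $Tp$ is a small opfibration with marked cells $SM_k$. It follows that $T$ preserves maps of opfibrations. By naturality, the components of $i$ and $m$ are maps of opfibrations. Since $\mathcal F_C$ is locally full, the monad restricts to it.

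Now use Lemma 5.5. The functor $T$ preserves pullback squares. A $k$-cell with $k\ge2$ is marked when its map of values $E'_0\to E_{k-1}$ factors through $M_{k-1}$, and $S$ preserves such factorizations. So the monad is marked. It is fully marked when the naturality squares of $i$ and $m$ are pullbacks. ∎

### 6.3 Classification is by pullback

**Proposition 6.7.** *In Theorem 6.4, let the plumbus be $(\mathcal K_C,\mathcal F_C)$. The opfibration classified by a lax morphism $F$ is the pullback of $u$ along $F$ in $(\mathrm{Alg}_W\mathcal K_C)_{\le1}$.*

*Proof.* By construction of $\tau_W$, the square in question comes from a $W$-algebra in $\mathrm{Ar}^\natural\mathcal F_C$. We show that every such algebra gives a pullback square, for every theory $W$.

A square in a limit of $\infty$-categories is a pullback if all its projections are. By Lemma 2.3, it therefore suffices to show that a marked cylinder $Z\boxtimes D_1\to\mathcal F_C$, with $Z$ a globe, gives a pullback in $\{Z,\mathcal K_C\}_{\le1}$. By Lemmas 3.2 and 5.5, we may take $C$ to be a point.

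By (F3), $\{Z,\mathbf{CAT}_\omega\}_{\le1}$ consists of the opfibrations over $Z$ and all functors over $Z$. By Lemmas 3.2 and 5.4, an object of $\{Z,\mathcal F_*\}$ is a small opfibration $q:E\to B$ between two of these. A 1-cell is a square which is a map of opfibrations over each object of $Z$.

The base change of $q$ along any $A\to B$ is again such an object. Its defining square is a pullback in $\{Z,\mathbf{CAT}_\omega\}_{\le1}$, and is a cartesian morphism of $\{Z,\mathcal F_*\}_{\le1}$.

Theorem 5.3 gives $\{Z,\mathcal F_*\}\simeq\{Z,\mathbf{CAT}_\omega\}/\!/\mathbf{Cat}_\omega$. The cartesian morphisms here are the triangles with invertible 2-cell. By Observation 2.1 and (F1), these are marked cylinders. So base change squares are marked cylinders, and by (F2) every marked cylinder is one. ∎

Theorem A follows from Theorems 5.3 and 6.4 together with Propositions 2.6, 6.6 and 6.7.

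The criterion of [CM25] for an invertible laxator also carries over.

**Corollary 6.8.** *In Theorem A, the morphism classifying $p$ has invertible laxator if and only if the structure square $Tp\to p$ is a pullback.*

*Proof.* The structure square is $\tau h$, for a 1-cell $h$ of $\mathcal Q$ over $\sigma$. As in Step 1 of Proposition 4.7, write $h=h_0\circ\ell$ with $\tau\ell$ an equivalence. Then $h_0$ is the triangle in $\mathcal K_C/\!/\Omega$ filled by the laxator. Apply Lemma 4.5, (F1) and Lemma 5.5. ∎

## 7 Examples and applications

**Example 7.1 (Monoidal $\omega$-categories).** Let $\mathcal O$ be a small $\infty$-operad with space of colours $C$. Its free algebra monad is cartesian [GHK22], and the algebras of the levelwise extension are the $\mathcal O$-monoidal $\omega$-categories.

Here $\Omega$ is constant at $\mathbf{Cat}_\omega$. The fibre of $Tu$ over an operation applied to $X_1,\dots,X_n$ is $X_1\times\dots\times X_n$, so the operations of $\Omega$ are cartesian products. Thus lax $\mathcal O$-monoidal functors $B\to\mathbf{Cat}_\omega$ classify the $\mathcal O$-monoidal opfibrations over $B$ with small fibres whose operations preserve marked cells. This is the $\omega$-categorical counterpart of [MV20, Ram22]. It holds equally for lax $\mathcal O$-monoidal $\omega$-categories.

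**Example 7.2 (Double $\omega$-categories).** Let $C=\{e\rightrightarrows v\}$, and let $S$ be the free category monad on graphs of spaces. It is cartesian, and its algebras are the Segal spaces [CH21]. So $T$-algebras are category objects in $\omega$-categories.

The classifier has $\Omega(v)=\mathbf{Cat}_\omega$, and $\Omega(e)$ is the $\omega$-category of spans. The fibre of $Tu$ over a sequence of spans is their iterated pullback. Hence $\mathbb S\mathrm{pan}(\mathbf{Cat}_\omega)$ classifies double opfibrations by lax double functors, as $\mathbb S\mathrm{pan}(\mathrm{Set})$ and $\mathbb S\mathrm{pan}(\mathrm{Cat})$ do in [Lam21, CLPS22].

**Example 7.3 (Bénabou's construction).** Regard a small $\omega$-category as a category object with a space of objects. A functor $p:A\to B$ is then a $T$-strict opfibration for Example 7.2 exactly when it is an opfibration on homs and whiskering preserves marked cells. Every such functor is classified by a lax functor $B\to\mathbb S\mathrm{pan}(\mathbf{Cat}_\omega)$.

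If $B$ is an $\infty$-category, its homs are spaces and the condition is automatic. In that case every functor from a small $\omega$-category to $B$ is classified in this way.

**Example 7.4 (Points of the classifier).** In Theorem A, take the fibre over the terminal algebra. Every map $E\to1$ with $E$ small is a small opfibration, whose marked cells are the invertible ones. Proposition 3.3 gives
$$\mathrm{LaxAlg}(T)(1,\Omega)\ \simeq\ \{\text{small lax }T\text{-algebras and lax morphisms}\}.$$
So although the constraints of $\Omega$ are invertible above dimension two, its points recover every small lax algebra, with its constraints in all dimensions.

**Example 7.5 (A properly lax classifier).** Let $I$ be a small set with at least two elements, and let $SX=X^I$, with the monad structure induced by the diagonal of $I$. This monad preserves pullbacks, but its unit is not cartesian. The structure map of $\mathbf{Cat}_\omega$ is the $I$-fold product, and its unitor is the diagonal $X\to X^I$. The first part of Theorem A applies, with a classifier whose unitor is not invertible.

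## References

- [BM06] C. Berger, I. Moerdijk, The Boardman–Vogt resolution of operads in monoidal model categories, *Topology* 45 (2006).
- [Blo24] T. Blom, On the straightening of every functor, arXiv:2408.16539.
- [BV73] J. M. Boardman, R. M. Vogt, *Homotopy Invariant Algebraic Structures on Topological Spaces*, Lecture Notes in Math. 347 (1973).
- [Cam23a] T. Campion, An $(\infty,n)$-categorical pasting theorem, arXiv:2311.00200.
- [Cam23b] T. Campion, The Gray tensor product of $(\infty,n)$-categories, arXiv:2311.00205.
- [CH21] H. Chu, R. Haugseng, Homotopy-coherent algebra via Segal conditions, *Adv. Math.* 385 (2021).
- [CLPS22] G. Cruttwell, M. Lambert, D. Pronk, M. Szyld, Double fibrations, arXiv:2205.15240.
- [CM25] M. Capucci, D. J. Myers, Classifying strict discrete opfibrations with lax morphisms, arXiv:2510.23531.
- [DKLS24] B. Doherty, K. Kapulkin, Z. Lindsey, C. Sattler, Cubical models of $(\infty,1)$-categories, *Mem. Amer. Math. Soc.* 297 (2024).
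- [GH25] D. Gepner, H. Heine, Oriented category theory, arXiv:2510.10504.
- [GH26a] D. Gepner, H. Heine, Fibrations in oriented category theory, arXiv:2607.18418.
- [GH26b] D. Gepner, H. Heine, Colimits in oriented category theory, arXiv:2608.02592.
- [GHK22] D. Gepner, R. Haugseng, J. Kock, $\infty$-Operads as analytic monads, *Int. Math. Res. Not.* (2022).
- [GM03] M. Grandis, L. Mauri, Cubical sets and their site, *Theory Appl. Categ.* 11 (2003).
- [Her99] C. Hermida, Some properties of Fib as a fibred 2-category, *J. Pure Appl. Algebra* 134 (1999).
- [JFS17] T. Johnson-Freyd, C. Scheimbauer, (Op)lax natural transformations, twisted quantum field theories, and "even higher" Morita categories, *Adv. Math.* 307 (2017).
- [Ker24] D. Kern, All Segal objects are generalised monads in spans, arXiv:2401.04704.
- [Kou15] S. R. Koudenburg, A double-dimensional approach to formal category theory, arXiv:1511.04070.
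- [Lac02] S. Lack, Codescent objects and coherence, *J. Pure Appl. Algebra* 175 (2002).
- [Lam21] M. Lambert, Discrete double fibrations, arXiv:2101.06734.
- [Lou24] F. Loubaton, Categorical theory of $(\infty,\omega)$-categories, arXiv:2406.05425.
- [Lur17] J. Lurie, *Higher Algebra* (2017).
- [Mes24] L. Mesiti, 2-classifiers via dense generators and Hofmann–Streicher universe in stacks, arXiv:2401.16900.
- [MV20] J. Moeller, C. Vasilakopoulou, Monoidal Grothendieck construction, *Theory Appl. Categ.* 35 (2020).
- [Nui24] J. Nuiten, On straightening for Segal spaces, *Compos. Math.* 160 (2024).
- [Par11] R. Paré, Yoneda theory for double categories, *Theory Appl. Categ.* 25 (2011).
- [Ram22] M. Ramzi, A monoidal Grothendieck construction for $\infty$-categories, arXiv:2209.12569.
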